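\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=2.5cm,vmargin=2.2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The critical exponent for gradient estimates]{The critical exponent in interior gradient estimates for quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

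\begin{abstract}
We consider the equation $\dv\A(x,u,\nabla u)=\dv\F$, where $\A$ is strongly monotone with $p$-growth in the gradient, has small mean oscillation in $x$, and is only measurable in $u$. We ask for which $q>p$ the interior $W^{1,q}$-estimate holds without any bound on the solution. For $p=2$ and $n\geq3$ the answer is exactly $q\leq3$. For $n=3$ and $p\geq2$ it is exactly $q\leq3(p-1)$, and in the plane every $q$ is allowed. Two-sided bounds for the critical exponent are given in the remaining cases. Sharpness comes from a homogeneous solution in $\R^3$ that we build from a double obstacle problem.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the range of exponents in the interior Calder\'on--Zygmund theory for
\begin{equation}\label{GE}
\dv\A(x,u,\nabla u)=\dv\F\quad\text{in } B_6\subset\R^n,\qquad n\geq2 .
\end{equation}
Fix $1<p<\infty$ and $\Lambda\geq1$. The vector field $\A:B_6\times\R\times\R^n\to\R^n$ is a Borel map, continuous in its last variable, such that for a.e.\ $x$ and all $z,\xi,\eta$
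\begin{align}
&\langle\A(x,z,\xi)-\A(x,z,\eta),\xi-\eta\rangle\geq\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\label{S1}\\
&|\A(x,z,\xi)|\leq\Lambda|\xi|^{p-1}.\label{S2}
\end{align}
Writing $\A_B(z,\xi):=\fint_B\A(x,z,\xi)\,dx$, we control the dependence on $x$ by
\begin{equation}\label{BMO}
\sup_{0<\rho\leq3}\,\sup_{y\in B_1}\fint_{B_\rho(y)}\Big[\sup_{z}\sup_{\xi\neq0}\frac{|\A(x,z,\xi)-\A_{B_\rho(y)}(z,\xi)|}{|\xi|^{p-1}}\Big]dx\leq\delta .
\end{equation}
The estimate in question is
\begin{equation}\label{CZ}
\|\nabla u\|_{L^q(B_1)}\leq C\Big(\|u\|_{L^p(B_6)}+\big\||\F|^{\frac1{p-1}}\big\|_{L^q(B_6)}\Big).
\end{equation}

For fields that do not depend on $z$, such estimates go back to Iwaniec \cite{I}, DiBenedetto and Manfredi \cite{DM}, and Caffarelli and Peral \cite{CP}. Nguyen and Phan \cite{NP} proved \eqref{CZ} for every $q>p$ under three further hypotheses: the solution satisfies $\|u\|_{L^\infty(B_5)}\leq M_0$, the field satisfies
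\begin{equation}\label{Lip}
|\A(x,z_1,\xi)-\A(x,z_2,\xi)|\leq\Lambda|\xi|^{p-1}|z_1-z_2|,
\end{equation}
and $\A$, or a nearby reference field, is differentiable in $\xi$ with derivative at most $\Lambda|\xi|^{p-2}$. Byun, Palagachev and Shin \cite{BPS} and Di Fazio and Nguyen \cite{DN} replaced \eqref{Lip} by a modulus of continuity, and Phan \cite{Ph} replaced the $L^\infty$ bound by a $BMO$ bound. In each of these results the constants depend on the bound for $u$ and on the modulus in $z$.

Without such information, the model case is $\dv(A(u)\nabla u)=0$ with a matrix that jumps at $u=0$. Its solutions are Lipschitz in the plane, by Caffarelli, De Silva and Savin \cite{CDS}. Fern\'andez-Real \cite{FR} recently found solutions in $\R^4$ that are homogeneous of any degree in $(0,1)$, which rules out $q>4$ when $p=2$ and $n\geq4$. These results leave open where the threshold lies and what happens in $\R^3$.

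We call $q\in(p,\infty)$ \emph{admissible} if for every $\Lambda$ there are $\delta,C>0$, depending only on $n,p,q,\Lambda$, such that \eqref{CZ} holds for every $\A$ satisfying \eqref{S1}--\eqref{BMO} and every weak solution $u\in W^{1,p}(B_6)$ of \eqref{GE}. Thus admissibility means that all three further hypotheses of \cite{NP} can be dropped. Theorems~\ref{positive} and \ref{negative} below contain the following statement.

\begin{theorem}\label{simplest} Let $p<q<\infty$.
\begin{enumerate}
\item[(i)] If $p=2$ and $n\geq3$, then $q$ is admissible if and only if $q\leq3$.
\item[(ii)] If $n=3$ and $p\geq2$, then $q$ is admissible if and only if $q\leq3(p-1)$.
\item[(iii)] If $n=2$, then $q$ is admissible.
\end{enumerate}
\end{theorem}

Two questions are not settled here. When $n\geq3$ and $p<2$, or $n\geq4$ and $p>2$, our lower and upper bounds for the critical exponent do not meet. Also, our counterexamples satisfy \eqref{S1}, \eqref{S2} and \eqref{Lip} uniformly, but have no uniform upper bound on $\partial_\xi\A$. We do not know whether imposing one enlarges the range.

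The positive result starts from the observation that derivatives of the flux along a level set of $u$ do not involve $\partial_z\A$. This gives a second order estimate, which we combine with the Michael--Simon inequality on level sets. A combination of this type was used for stable solutions by Cabr\'e \cite{Ca}, building on \cite{SZ}. To reach \eqref{GE} we use compensated compactness \cite{Mu} and Kruzhkov's doubling of variables \cite{K}.

For the counterexample we trap a $p$-harmonic function between two crossed, nearly flat roofs that meet only at the origin. The flux it loses on the contact sets is carried to infinity along an explicit vector field. We then show that the total flux is a monotone function of the gradient on each level set. The equation is therefore read off from the solution, in the spirit of \cite{MS}.

\section{Monotone vector fields and main results}

\subsection{The class of reference fields}
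Let $\G(\Lambda)$ be the set of Borel maps $\ba(z,\xi)$, not necessarily continuous, that satisfy \eqref{S1} and \eqref{S2}. This class is invariant under $\ba\mapsto\lambda^{1-p}\ba(z_0+\mu z,\lambda\xi)$ for $\lambda,\mu>0$. We may therefore rescale balls, multiply solutions by positive constants, and add constants to them.

We call $\bb\in\G(\Lambda)$ \emph{regular} if it is smooth on $\R\times(\R^n\setminus\{0\})$ and $|\xi||\partial_\xi\bb|+|\partial_z\bb|\leq C_{\bb}|\xi|^{p-1}$ for some $C_\bb$. None of our final constants depends on $C_\bb$. Let $m_\tau$ be a standard mollifier on $\R\times\R^{n\times n}$ supported within distance $\tau\leq\frac12$ of $(0,I)$. For $\ba\in\G(\Lambda)$ put
\begin{equation}\label{moll}
\ba_\tau(z,\xi):=\iint Q^T\ba(z-\zeta,Q\xi)\,m_\tau(\zeta,Q)\,d\zeta\,dQ .
\end{equation}
This is a regular member of $\G(C(p)\Lambda)$. Smoothness in $\xi$ is seen by writing $\xi=R\xi_0$ and substituting $QR$ for $Q$. If $\ba$ is continuous in $\xi$, then $\ba_\tau(z,\cdot)\to\ba(z,\cdot)$ for a.e.\ $z$. Since $\nabla u=0$ a.e.\ on the preimage of a null set, it follows in this case that
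\begin{equation}\label{mollconv}
\ba_\tau(u,\nabla u)\to\ba(u,\nabla u)\quad\text{in }L^{p'}\quad\text{for every }u\in W^{1,p},\qquad p':=\tfrac p{p-1}.
\end{equation}

\subsection{Main results}
Set
\[
q_*:=\max\Big\{p+1,\frac{n(p-1)}{n-2}\Big\}\quad\text{if }n\geq3,\qquad q_*:=\infty\quad\text{if }n=2 .
\]

\begin{theorem}\label{positive}
Every finite $q$ with $p<q\leq q_*$ is admissible.
\end{theorem}

\begin{theorem}\label{negative}
Let $n\geq3$ and $q>3\max\{1,p-1\}$. There exist $\Lambda$, regular fields $\bb_j\in\G(\Lambda)$, and $C^1$ solutions of $\dv\bb_j(v_j,\nabla v_j)=\dv\F_j$ in $B_6$ such that
\[
\sup_j\big(\|v_j\|_{L^\infty(B_6)}+\|\F_j\|_{L^\infty(B_6)}\big)<\infty,\qquad\|\nabla v_j\|_{L^q(B_1)}\to\infty .
\]
In particular, $q$ is not admissible.
\end{theorem}

In cases (i) and (ii) of Theorem~\ref{simplest} we have $q_*=3(p-1)$, so the two bounds coincide. Multiplying $v_j$ by a large constant produces fields that also satisfy \eqref{Lip}, and does not affect \eqref{CZ}. Hence for these $q$ the estimate cannot be independent of $M_0$, even under \eqref{Lip}.

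We use without further comment the Caccioppoli inequality, De Giorgi's estimates, Gehring's lemma and the usual iteration lemma for nested balls; see \cite[Chapters 6, 7]{G}. In Sections~\ref{sec:level}--\ref{sec:density} we write $q_0:=q_*$ if $n\geq3$ and $q_0:=\max\{q,p+1\}$ if $n=2$.

\section{Some estimates on level sets}\label{sec:level}

We begin with a bound for the flux through a level set. Suppose that $v\in W^{1,p}$ and $\sigma$ satisfy
\begin{equation}\label{coerc}
\langle\sigma,\nabla v\rangle\geq\Lambda_1^{-1}|\nabla v|^p,\qquad|\sigma|\leq\Lambda_1|\nabla v|^{p-1},
\end{equation}
and that $\dv\sigma=f$ is bounded. Let $\zeta\geq0$ be a cut-off function and let $\Psi$ be nondecreasing and Lipschitz with $|\Psi|\leq1$. Testing with $\zeta\Psi(v)$ gives
\begin{equation}\label{flux}
\int\zeta\,\Psi'(v)|\nabla v|^p\,dx\leq C\int\big(|\nabla v|^{p-1}|\nabla\zeta|+|f|\zeta\big)\,dx .
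\end{equation}

For the rest of this section $\bb\in\G(\Lambda)$ is regular, and $v,f\in C^1(B_2)$ with $v$ smooth on $\{\nabla v\neq0\}$. We assume
\begin{equation}\label{apriori}
\dv\bb(v,\nabla v)=f\ \text{ in }B_2,\qquad\osc_{B_2}v+\|\nabla v\|_{L^p(B_2)}+\|f\|_{L^\infty(B_2)}+\|\nabla f\|_{L^1(B_2)}\leq M .
\end{equation}
Constants may depend on $n,p,\Lambda,q_0,M$. We write
\[
\sigma=\bb(v,\nabla v),\qquad\rho=|\nabla v|,\qquad w=\rho^{p-1},\qquad\nu=\nabla v/\rho .
\]

\begin{lemma}\label{second}
For $\eta\in C_0^\infty(B_2)$ we have $\int_{\{\rho>0\}}w|\nabla\nu|^2\eta^2\,dx\leq C\|\eta\|_{C^2}^2$.
\end{lemma}
\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $[0,\tau]$ and to $1$ on $[2\tau,\infty)$, with $0\leq\chi'\leq2/\tau$. Put $N=\chi(\rho)\nu$ and $\phi=\eta^2$. Two integrations by parts give
\begin{equation}\label{ibp}
\int\phi\,\partial_iN_j\,\partial_j\sigma_i=\int\dv N\,\langle\sigma,\nabla\phi\rangle+\int\langle D^2\phi\,N,\sigma\rangle-\int\phi\langle N,\nabla f\rangle .
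\end{equation}
Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\nu^\perp$. Since $\partial_{e_k}v=0$, we have $\partial_{e_k}\sigma=\partial_\xi\bb\,D^2v\,e_k$. Hence \eqref{S1} yields
\[
\partial_i\nu_j\,\partial_j\sigma_i=\frac1\rho\sum_k\langle D^2v\,e_k,\partial_{e_k}\sigma\rangle\geq c\rho^{p-3}\sum_k|D^2v\,e_k|^2=c\,w|\nabla\nu|^2 .
\]
The other part of $\partial_iN_j\partial_j\sigma_i$ is
\[
\chi'\langle\nabla\rho,\partial_\xi\bb\,\nabla\rho+\rho\,\partial_z\bb\rangle\geq c\chi'\rho^{p-2}|\nabla\rho|^2-CC_\bb^2\chi'\rho^{p+2}.
\]
By Young's inequality, the first term on the right of \eqref{ibp} is absorbed up to $C\int(w+\chi'\rho^p)|\nabla\eta|^2$. Since $\chi'\rho^p=O(\tau^{p-1})$, the lemma follows as $\tau\to0$.
\end{proof}

\begin{lemma}\label{hardy}
Let $1\leq R<R+d\leq\frac32$, $m>0$ and $K\geq1$. Suppose that $\fint_{B_r(y)}w\leq Kr^{-m}$ whenever $B_r(y)\subset B_{R+d}$. Then
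\[
\int_{B_R}w^{1+2/m}\,dx\leq C(m)K^{2/m}d^{-4}.
\]
\end{lemma}
\begin{proof}
Take $\eta\in C_0^\infty(B_{R+d/2})$ with $\eta=1$ on $B_R$ and $\|\eta\|_{C^2}\leq Cd^{-2}$. Take also $\chi\in C_0^\infty((\frac12,4))$ with $\chi=1$ on $[1,2]$. Let $C_1$ be a large constant. For $\lambda\geq\lambda_0:=C_1K(8/d)^m$ put
\[
r=(C_1K/\lambda)^{1/m}\leq d/8,\qquad\varphi=\eta^2\chi(w/\lambda)^2,\qquad E_\lambda=\{\lambda/2<w<4\lambda\}.
\]
Let $\Sigma=\{v=z,\ \rho>0\}$. By \eqref{flux} and the coarea formula, for a.e.\ $z$ and all $y$,
\[
\mathcal H^{n-1}\big(\Sigma\cap B_r(y)\cap\{\varphi>0\}\big)\leq C\lambda^{-1}r^{n-1}(Kr^{-m}+M)\leq CC_1^{-1}r^{n-1}.
\]
Let $H$ be the mean curvature of $\Sigma$. The Michael--Simon inequality \cite{MiS} and H\"older's inequality give
\[
\int_\Sigma g\leq C\,\mathcal H^{n-1}(\{g>0\})^{\frac1{n-1}}\int_\Sigma\big(|\nabla_\Sigma g|+|H|g\big)\qquad\text{for }0\leq g\in C_0^1(\Sigma).
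\]
We apply this to $g=\varphi\,\zeta((\cdot-y)/r)$, where $\zeta$ is a fixed cut-off function in $B_1$, and integrate in $y$. If $C_1$ is large, the term containing $\nabla\zeta$ is absorbed, and we get $\int_\Sigma\varphi\leq Cr\int_\Sigma(|\nabla_\Sigma\varphi|+|H|\varphi)$. Now $|H|+|\nabla_\Sigma\log\rho|\leq C|\nabla\nu|$, so the Cauchy--Schwarz inequality gives
\[
\int_\Sigma\varphi\leq Cr^2\int_{\Sigma\cap E_\lambda}\big(\eta^2|\nabla\nu|^2+|\nabla\eta|^2\big).
\]
Integrate in $z$, using that $\rho$ is comparable to a constant on $E_\lambda$, and multiply by $\lambda^{1+2/m}$. The result is
\[
\int_{B_R\cap\{\lambda\leq w\leq2\lambda\}}w^{1+2/m}\leq CK^{2/m}\int_{E_\lambda}w\big(\eta^2|\nabla\nu|^2+|\nabla\eta|^2\big).
\]
We sum over $\lambda=2^k\lambda_0$ and use Lemma~\ref{second}. The set $\{w\leq\lambda_0\}$ contributes at most $C\lambda_0^{2/m}$.
\end{proof}

\begin{proposition}\label{Lq}
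Under \eqref{apriori} we have $\|\nabla v\|_{L^{q_0}(B_1)}\leq C$.
\end{proposition}
\begin{proof}
By the Caccioppoli inequality, Lemma~\ref{hardy} applies with $m=p-1$ and $K=C$. This bounds $\nabla v$ in $L^{p+1}(B_1)$.

Next let $s>1$ satisfy $s(n-2)\leq n$, and put $m=2/(s-1)$. Then $m\geq n/s$, so the lemma applies with $K=1+C\|w\|_{L^s(B_{R+d})}$. We obtain
\[
\|w\|_{L^s(B_R)}^s\leq CK^{s-1}d^{-4}\leq\tfrac12\|w\|_{L^s(B_{R+d})}^s+Cd^{-4s},
\]
and iteration gives $\|w\|_{L^s(B_1)}\leq C$. The two bounds together cover $q_0$.
\end{proof}

\section{Approximating solutions}

\subsection{Limits of oscillating vector fields}
Fix a sequence of regular fields $\bb_j\in\G(\Lambda)$. It may oscillate in $z$, and we describe its limit through one-dimensional solutions.

For $\gamma\in\R^n\setminus\{0\}$ let $e=\gamma/|\gamma|$. Let $r_j=r_j(z,\gamma)>0$ be the unique root of $\langle\bb_j(z,r_je),e\rangle=|\gamma|$. With $\ell=|\gamma|^{1/(p-1)}$ and $K_1=\Lambda^{1/(p-1)}$ we have $\ell/K_1\leq r_j\leq K_1\ell$. Apply \eqref{S1} to the vectors $r_je$ belonging to $\gamma$ and $\gamma'$. On compact subsets of $\R^n\setminus\{0\}$, its left side is $O(|\gamma-\gamma'|)$. So $r_j$ is locally $\frac12$-H\"older in $\gamma$, uniformly in $j$ and $z$.

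After passing to a subsequence, for every rational $\gamma$ we have
\[
\theta_j:=1/r_j\rightharpoonup\theta,\qquad\mathbf t_j:=\theta_j\bb_j(z,r_je)\rightharpoonup\mathbf t\qquad\text{weakly-$*$ in }L^\infty(\R).
\]
Put $\xi_\gamma=e/\theta$ and $s_\gamma=\mathbf t/\theta$, so that $|s_\gamma|\leq C|\xi_\gamma|^{p-1}$. For a.e.\ $z$, the map $\gamma\mapsto\xi_\gamma(z)$ has a continuous extension that sends each ray onto itself. Hence
\begin{equation}\label{dense}
\{\xi_\gamma(z):\gamma\text{ rational}\}\ \text{ is dense in }\R^n\ \text{ for a.e. }z .
\end{equation}
Let $\Theta$ and $\mathbf T$ be the primitives of $\theta$ and $\mathbf t$ that vanish at $0$. For $u\in W^{1,p}$ and $\sigma\in L^{p'}$ define
\[
E_\gamma(u,\sigma):=\langle\sigma,\nabla\Theta(u)\rangle-\langle\sigma,e\rangle-\dv\mathbf T(u)+|\gamma| .
\]
Almost everywhere on $\{\nabla u\neq0\}$ this equals $\theta(u)\langle\sigma-s_\gamma(u),\nabla u-\xi_\gamma(u)\rangle$. We define $E_\gamma^j$ in the same way from $\theta_j$ and $\mathbf t_j$.

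\begin{definition}
We call $(u,\sigma)$ a \emph{limit pair} if it satisfies \eqref{coerc} for some $\Lambda_1$ and $E_\gamma(u,\sigma)\geq0$ a.e.\ for every rational $\gamma$.
\end{definition}

\begin{lemma}\label{compact}
In a ball $B$, let $u_j\rightharpoonup u$ in $W^{1,p}$ and $\sigma_j:=\bb_j(u_j,\nabla u_j)\rightharpoonup\sigma$ in $L^{p'}$. Assume that $\dv\sigma_j=f_j+\dv G_j$, where $f_j$ is bounded in $L^\infty$ and $G_j\to0$ in $L^{p'}$. Then $(u,\sigma)$ is a limit pair with $\Lambda_1=\Lambda_1(p,\Lambda)$. Moreover, with $K=2K_1^2$,
\begin{equation}\label{dom}
(|\nabla u_j|-K|\nabla u|)_+\to0\quad\text{in }L^p_{loc}(B).
\end{equation}
\end{lemma}
\begin{proof}
Testing the equation shows that $\langle\sigma_j,\nabla\phi_j\rangle\to\langle\sigma,\nabla\phi\rangle$ in distributions whenever $\phi_j\rightharpoonup\phi$ in $W^{1,p}$. With $\phi_j=u_j$ this gives the first half of \eqref{coerc}.

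The primitives $\Theta_j,\mathbf T_j$ are uniformly Lipschitz and converge locally uniformly. Hence $E^j_\gamma(u_j,\sigma_j)\to E_\gamma(u,\sigma)$ in distributions. By \eqref{S1},
\[
E_\gamma^j(u_j,\sigma_j)=\theta_j\langle\sigma_j-\bb_j(u_j,r_je),\nabla u_j-r_je\rangle\geq c\,\ell^{-1}(|\nabla u_j|-2K_1\ell)_+^p,
\]
where $r_j$ and $\theta_j$ are evaluated at $u_j$. Thus $E_\gamma(u,\sigma)\geq0$. It also follows that any weak-$*$ limit of the measures $(|\nabla u_j|-K|\nabla u|)_+^p\,dx$ is absolutely continuous, with density at most
\[
C\ell\,E_\gamma(u,\sigma)+C\big(2K_1\ell-K|\nabla u|\big)_+^p\qquad\text{for every rational }\gamma .
\]
The infimum of this expression over $\gamma$ vanishes a.e. Indeed, where $\nabla u=0$ we let $\gamma\to0$. Elsewhere we let $\xi_\gamma(u)\to\nabla u$ by \eqref{dense}, and use $\ell\leq K_1|\xi_\gamma|$. This proves \eqref{dom}, which implies the second half of \eqref{coerc}.
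\end{proof}

The next lemma is a Kato inequality for limit pairs.

\begin{lemma}\label{kato}
Let $(u,\sigma)$ and $(v,\varsigma)$ be limit pairs in $B_3$ with $\dv\sigma=0$ and $\dv\varsigma=f\in L^\infty$. Then for $0\leq\eta\in C_0^1(B_3)$,
\[
\int_{\{v\neq u\}}f\sgn(v-u)\,\eta\,dx\leq\int_{\{v\neq u\}}|\varsigma-\sigma||\nabla\eta|\,dx .
\]
\end{lemma}
\begin{proof}
Let $D(x,y)=\langle\varsigma(x)-\sigma(y),\nabla v(x)-\nabla u(y)\rangle$. By \eqref{coerc}, its negative part satisfies
\begin{equation}\label{Dminus}
D^-(x,y)\leq C\min\{|\nabla v(x)|,|\nabla u(y)|\}^p .
\end{equation}
Moreover, for $x,y$ outside a null set, $v(x)=u(y)$ implies $D(x,y)\geq0$. By \eqref{Dminus} we need only check this when both gradients are nonzero. In that case, let $\xi_\gamma$ tend to their midpoint along a sequence on which $s_\gamma$ converges, and add the two inequalities $E_\gamma\geq0$.

Let $k_r$ be a radial mollifier and $S_\tau(t)=\max\{-1,\min\{1,t/\tau\}\}$. Put
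\[
\Xi(x,y)=\eta(x)k_r(x-y)S_\tau(v(x)-u(y)).
\]
We test the two equations with $\Xi$, each in its own variable. Since gradients of compactly supported functions have integral zero, we get
\begin{align*}
-\iint f(x)\,\Xi&=\iint\langle\varsigma(x)-\sigma(y),(\nabla_x+\nabla_y)\Xi\rangle\\
&=\iint k_rS_\tau\langle\varsigma(x)-\sigma(y),\nabla\eta\rangle+\iint\eta k_rS_\tau'D .
\end{align*}
We claim that $\iint\eta k_rS_\tau'D^-\to0$ as $\tau\to0$, for fixed small $r$. By \eqref{flux}, the local integrals of $S_\tau'(z-u)|\nabla u|^p$ and of $S_\tau'(v-z)|\nabla v|^p$ are bounded uniformly in $z$ and $\tau$. Use Lusin's theorem to choose a compact set $E$ that avoids the above null set, with $|B_3\setminus E|<\e$. We may require that $u,v$, their gradients, $\sigma,\varsigma$ and the indicator of $\{\nabla u\neq0\}$ be continuous on $E$. By \eqref{Dminus}, the pairs outside $E\times E$ contribute at most $C\e$. On $E\times E$, compactness gives $D^-\leq o(1)|\nabla u(y)|^p$ wherever $|v(x)-u(y)|\leq\tau$. The claim follows.

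Let $\chi_r(x)=\int k_r(x-y)\sgn(v(x)-u(y))\,dy$. Sending $\tau\to0$ yields
\[
\int f\eta\chi_r\leq\int|\varsigma-\sigma||\nabla\eta||\chi_r|+o(1)\qquad\text{as }r\to0 .
\]
Because $u$ is approximately differentiable a.e., $\chi_r\to\sgn(v-u)$ a.e.\ outside $\{v=u,\ \nabla u=0\}$. On this last set we have $\nabla v=0$ and $\sigma=\varsigma=0$ a.e. It therefore remains to show that $f=0$ a.e.\ on $\{\nabla v=0\}$; compare \cite{Lo}.

Center the balls at a density point of $\{\nabla v=0\}$ that is also a Lebesgue point of $f$, and let $a(r)=(\fint_{B_r}|\nabla v|^p)^{1/p}$. The Caccioppoli, Sobolev--Poincar\'e and H\"older inequalities give $a(r)\leq o(1)\,a(2r)+Cr^{1/(p-1)}$. Hence $a(r)=O(r^{1/(p-1)})$. A second use of H\"older's inequality and the density gives $\fint_{B_r}|\varsigma|=o(r)$. Since $f=\dv\varsigma$, this forces $f$ to vanish at the center.
\end{proof}

\subsection{An approximation lemma}

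\begin{lemma}\label{approx}
Let $(u,\sigma)$ be a limit pair in $B_4$ with $\dv\sigma=0$. Along a subsequence there are functions $v_j,f_j$ as in \eqref{apriori}, with $\bb=\bb_j$, such that $v_j\to u$ in $L^1(B_2)$. The constant $M$ depends only on $n,p,\Lambda,\Lambda_1$ and $\|\nabla u\|_{L^p(B_4)}$.
\end{lemma}
\begin{proof}
By De Giorgi's theorem, $u$ is continuous and $\osc_{B_3}u\leq C\|\nabla u\|_{L^p(B_4)}$. Let $w_j$ be mollifications of $u$, and fix $L\geq1$. The Leray--Lions theorem \cite{LL} provides $v_j\in w_j+W_0^{1,p}(B_3)$ solving
\[
\dv\bb_j(v_j,\nabla v_j)=f_j:=\begin{cases}\tanh(v_j-w_j)&\text{in }B_2,\\ L\tanh(j(v_j-w_j))&\text{in }B_3\setminus B_2 .\end{cases}
\]
As $f_j$ has the sign of $v_j-w_j$, we have $\inf w_j\leq v_j\leq\sup w_j$ and $\|\nabla v_j\|_{L^p}\leq C\|\nabla w_j\|_{L^p}$. By \cite{D,T}, $v_j$ is $C^1$ in $B_2$, and it is smooth there wherever $\nabla v_j\neq0$. So \eqref{apriori} holds with $M$ independent of $j$ and $L$.

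By Lemma~\ref{compact}, a subsequence converges to a limit pair $(v,\varsigma)$, and $\|\varsigma\|_{L^{p'}}$ is bounded independently of $L$. The function $f=\dv\varsigma$ equals $\tanh(v-u)$ in $B_2$, and equals $L\sgn(v-u)$ on $E:=\{v\neq u\}\setminus B_2$. Apply Lemma~\ref{kato} with $\eta=\zeta^{p'}$, where $\zeta$ is a cut-off function equal to $1$ on $B_2$:
\[
\int_{B_2}\tanh|v-u|+L\int_E\zeta^{p'}\leq C\int_E|\varsigma-\sigma|\zeta^{p'-1}\leq L\int_E\zeta^{p'}+CL^{-\frac1{p-1}} .
\]
Letting $L\to\infty$ and choosing a diagonal sequence completes the proof.
\end{proof}

\section{Density and gradient estimates}\label{sec:density}

\begin{corollary}\label{tail}
There are $q_1>q_0$ and $C_*$, depending only on $n,p,\Lambda,q_0$, such that for each $N\geq1$ we can find $\delta_1=\delta_1(N,n,p,\Lambda,q_0)>0$ with the following property. Let $\ba\in\G(\Lambda)$ be continuous in $\xi$, and let $\dv\ba(u,\nabla u)=\dv G$ in $B_{2r}$. If
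\[
\fint_{B_{2r}}|\nabla u|^p\leq\lambda^p\quad\text{and}\quad\fint_{B_{2r}}|G|^{p'}\leq\delta_1\lambda^p,
\]
then $\fint_{B_r}(|\nabla u|-N\lambda)_+^p\leq C_*N^{p-q_1}\lambda^p$.
\end{corollary}
\begin{proof}
We may assume that $r=\lambda=1$ and that $u$ has mean zero. Consider a sequence $(\ba_j,u_j,G_j)$ as in the statement with $G_j\to0$ in $L^{p'}$. By \eqref{mollconv}, we may replace $\ba_j$ by regular fields and move the error into $G_j$. Passing to a subsequence, we may assume that Lemma~\ref{compact} applies, with limit $u$.

Take any ball $B_{4\rho}(y)\subset B_2$ and rescale the whole sequence, so that this ball becomes $B_4$ and $\nabla u$ has norm at most one in $L^p(B_4)$. Lemma~\ref{approx} and Proposition~\ref{Lq} then give
\[
\Big(\fint_{B_\rho(y)}|\nabla u|^{q_0}\Big)^{1/q_0}\leq C\Big(\fint_{B_{4\rho}(y)}|\nabla u|^p\Big)^{1/p}.
\]
By Gehring's lemma, $\|\nabla u\|_{L^{q_1}(B_1)}\leq C$ for some $q_1>q_0$. Now \eqref{dom} yields
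\[
\limsup_{j\to\infty}\fint_{B_1}(|\nabla u_j|-N)_+^p\leq\fint_{B_1}(K|\nabla u|-N)_+^p\leq C'N^{p-q_1}.
\]
The corollary follows by contradiction, with $C_*=2C'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{positive}}]
What remains is the level set argument of \cite{CP}. Let $g=|\F|^{1/(p-1)}$, and extend $g$ and $\nabla u$ by zero outside $B_5$. By Gehring's lemma there is $p_1\in(p,q)$ such that, for $B_{2r}(y)\subset B_5$,
\begin{equation}\label{meyers}
\Big(\fint_{B_r(y)}|\nabla u|^{p_1}\Big)^{1/p_1}\leq C\Big(\fint_{B_{2r}(y)}|\nabla u|^p\Big)^{1/p}+C\Big(\fint_{B_{2r}(y)}g^{p_1}\Big)^{1/p_1}.
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and set
\[
J(y,r)=\Big(\fint_{B_r(y)}|\nabla u|^p\Big)^{1/p}+\frac1\delta\Big(\fint_{B_r(y)}g^{p_1}\Big)^{1/p_1},\qquad\mathcal J=\sup_{r>0}J(\cdot,r),\qquad U=\mathcal M(|\nabla u|^p)^{1/p}.
\]
Let $\lambda_0=\sup\{J(y,r):y\in B_1,\ r\geq\frac1{24}\}$, and fix $\lambda>\lambda_0$ and $N\geq6^n$. By Vitali's lemma there are disjoint balls $B^i=B_{r_i}(y_i)$, with $y_i\in B_1$ and $r_i<\frac1{24}$, such that the balls $5B^i$ cover $B_1\cap\{\mathcal J>\lambda\}$ and
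\[
J(y_i,r_i)=\lambda,\qquad J(y_i,r)\leq\lambda\quad\text{for }r\geq r_i .
\]
In $12B^i$ we have $\dv\ba(u,\nabla u)=\dv G$, where $\ba=\A_{12B^i}$ and $G=\F+\ba(u,\nabla u)-\A(x,u,\nabla u)$. The integrand in \eqref{BMO} is at most $2\Lambda$. So \eqref{BMO}, \eqref{meyers} and H\"older's inequality give
\[
\fint_{12B^i}|G|^{p'}\leq C\delta^{1-p/p_1}\lambda^p .
\]
If $\delta$ is small in terms of $N$, Corollary~\ref{tail} applies on $6B^i$.

At a point of $5B^i$, the averages of $|\nabla u|^p$ over balls of radius at least $r_i$ do not exceed $6^n\lambda^p$. The weak type $(1,1)$ estimate therefore gives
\[
|5B^i\cap\{U>2N\lambda\}|\leq\frac C{(N\lambda)^p}\int_{6B^i}(|\nabla u|-N\lambda)_+^p\leq CN^{-q_1}|B^i| .
\]
Since $\mathcal J\geq2^{-n}\lambda$ on $B^i$ and $|B^i|\leq C|B^i\cap B_1|$, we conclude that
\[
|B_1\cap\{U>2N\lambda\}|\leq CN^{-q_1}|B_1\cap\{\mathcal J\geq2^{-n}\lambda\}| .
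\]
Multiply by $\lambda^{q-1}$ and integrate over $(\lambda_0,k)$. This gives
\[
\int_{B_1}\min\{U,2Nk\}^q\leq C(N\lambda_0)^q+CN^{q-q_1}\int_{B_1}\Big(\min\{U,k\}^q+\delta^{-q}\mathcal M(g^{p_1})^{q/p_1}\Big),
\]
with $C$ independent of $N$ and $\delta$. As $q<q_1$, we can fix $N$ so that $CN^{q-q_1}\leq\frac12$, and then fix $\delta$. Now let $k\to\infty$, use the maximal theorem in $L^{q/p_1}$, and bound $\lambda_0$ by the Caccioppoli inequality. We arrive at \eqref{CZ}.
\end{proof}

\section{Sharpness of the range}

Fix $q>3\max\{1,p-1\}$ and set
\[
\alpha=1-\frac3q,\qquad\beta=(1-\alpha)(p-1),\qquad c_0=\frac\alpha{2(1-\alpha)} .
\]
Then $\alpha,\beta\in(0,1)$, and we choose $\beta<\kappa<\kappa'<1$. Points of $\R^3$ are written $X=(x,s,t)$, and $\Delta_p$ is the $p$-Laplacian.

The construction has two parameters. The first, $\omega\in(0,1)$, is fixed in Lemma~\ref{transport} in terms of $p,\alpha,\kappa$. The second, $\e$, is then taken small. Constants are independent of $\e$ until $\e$ is fixed, and $o(1)$ refers to $\e\to0$, uniformly in the point.

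\subsection{A double obstacle problem}
Define the concave $1$-homogeneous function
\[
\psi(x,t)=\min_{|c|\leq\e}\Big\{\Big(1+\frac\omega2(c^2-\e^2)\Big)x-ct\Big\}.
\]
It equals $x-\e|t|$ outside the wedge $\mathcal W=\{|t|<\omega\e x\}$. Inside the wedge it equals $(1-\frac{\omega\e^2}2)x-\frac{t^2}{2\omega x}$. For $x>0$ let $c=c(x,t)$ be the point of $[-\e,\e]$ nearest to $t/(\omega x)$. In this half-space,
\begin{equation}\label{psi}
\nabla\psi=\mathbf n_c:=\Big(1+\frac\omega2(c^2-\e^2),0,-c\Big),\qquad|D^2\psi|\leq\frac C{\omega x},\qquad-\Delta_p\psi=\frac{1+o(1)}{\omega x}\,\chi_{\mathcal W}.
\end{equation}
Put $\psi^*=-\psi(-x,s)$ and $G=\e(|s|+|t|)$. Then $G\leq\psi^*-\psi\leq G+\e^2|x|$, and $\psi^*>\psi$ away from the origin. The obstacles are
\[
\varphi=\Phi(\psi,G)\leq\varphi^*=\Phi(\psi^*,G),\qquad\Phi(r,g):=r\max\{|r|,c_0g/2\}^{\alpha-1}.
\]
They are $\alpha$-homogeneous and locally Lipschitz away from the origin. They lie in $W^{1,p}_{loc}(\R^3)$ because $(1-\alpha)p<2$, and their $C^\alpha(\R^3)$ seminorms are at most a constant $C_0$. Note that $\varphi=\psi^\alpha$ where $\psi\geq c_0G/2$.

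Let $u_R$ minimize $\int_{B_R}|\nabla w|^p$ among the functions $\varphi\leq w\leq\varphi^*$ that equal $\varphi$ on $\partial B_R$. By the comparison principle, $u_R$ increases with $R$, and $u_R\leq u_{R'}(\cdot+Y)+C_0|Y|^\alpha$ for $R'>R+|Y|$. Also $u_{\lambda R}(\lambda X)=\lambda^\alpha u_R(X)$. Hence $u:=\lim u_R$ has the following properties:
\begin{itemize}
\item $u$ is $\alpha$-homogeneous, $[u]_{C^\alpha}\leq C_0$, and $\varphi\leq u\leq\varphi^*$;
\item $u$ is $p$-subharmonic in $\{u>\varphi\}$ and $p$-superharmonic in $\{u<\varphi^*\}$.
\end{itemize}
These are the only properties we use, and $-u(-x,t,s)$ has them too. So every statement about the lower obstacle has a mirror image for the upper one.

Let $\C=\{u=\varphi\}\setminus\{0\}$ and $\OO=\{\varphi<u<\varphi^*\}$. Let $U\in C^{1,1}(\R)$ be the profile
\[
U(r)=\begin{cases}r^\alpha,&r\geq c_0,\\ \alpha c_0^{\alpha-1}(r+\frac12),&-1-c_0\leq r\leq c_0,\\ -(-1-r)^\alpha,&r\leq-1-c_0 .\end{cases}
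\]

\begin{lemma}\label{shape}
{\rm(i)} Uniformly over all points $P$ with $\psi(P)=0$ and $G(P)=1$, we have $u(P+Y)\to U(Y_1)$ in $C^1_{loc}(\R^3)$. The second derivatives of these functions are locally uniformly bounded.

{\rm(ii)} Away from the origin, $\{\psi\geq(c_0+o(1))G\}\subset\C\subset\{\psi\geq(c_0-o(1))G\}$.
\end{lemma}
\begin{proof}
The translated obstacles converge locally uniformly to $\Phi(Y_1,1)$ and $\Phi(Y_1+1,1)$. The profile $U$ lies between them, and strictly so on $(-1-c_0,c_0)$. Let $u_\infty$ be a locally uniform limit of $u(P+\cdot)$, and put $\bar u(Y_1)=\sup_{Y_2,Y_3}u_\infty$.

On $\{\bar u>U\}$, the function $\bar u$ is locally a supremum of $p$-subharmonic functions, hence convex. On the same set $U$ lies strictly below the upper obstacle, hence is concave. Since $\bar u-U\to0$ at infinity, the set is empty. Arguing in the same way from below gives $u_\infty=U$.

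Thus only one obstacle can be touched in any small ball, and it is uniformly $C^{1,1}$ there. For the $p$-Laplace obstacle problem with a $C^{1,1}$ obstacle, solutions are uniformly $C^{1,\gamma}$ \cite{CL} and separate at most quadratically from the obstacle \cite{ALS}. The first fact gives $C^1$ convergence. As $U'>0$, the equation is then uniformly elliptic, and the second fact together with interior estimates bounds the second derivatives. This proves (i).

For (ii), consider a ball $B_r(Q)$ on which $\varphi=\psi^\alpha$ and $\psi$ is comparable to one. There $D^2\psi^\alpha\leq-c\,\nabla\psi\otimes\nabla\psi$. So $\psi^\alpha+c'|X-Q|^2$ is $p$-superharmonic for a small $c'>0$. If $u-\psi^\alpha\leq c'r^2$ in the ball, comparison on $\{u>\varphi\}$ gives $Q\in\C$.

This applies with $r=\frac12$ when $\psi(Q)=1$ and $G(Q)\leq1/K$ with $K$ large, because $\varphi^*-\varphi\leq C/K+o(1)$ on that ball. By homogeneity and symmetry, it remains to treat points with $G=1$ and $|\psi|\leq C$. For these, (ii) follows from (i) and the same barrier.
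\end{proof}

Up to a dilation, every point of $\OO$ is thus of the form $P+(Y_1,0,0)$ with $-1-c_0-o(1)\leq Y_1\leq c_0+o(1)$. It follows that $u\in C^{1,1}_{loc}(\R^3\setminus\{0\})$ and $u_x>0$. On $\{u>0\}$ we set $v=u^{1/\alpha}$. This function is $1$-homogeneous, its gradient is bounded, and $v_t=o(1)$.

\subsection{A gradient constraint}

\begin{lemma}\label{constraint}
If $\e$ is small and $|\theta|\leq\kappa'/(c_0\e)$, then
\[
h:=1+\frac\omega2(v_t^2-\e^2)-v_x-\theta v_s\geq0\quad\text{in }\{u>0\}.
\]
Consequently, for all $|c|\leq\e$,
\begin{equation}\label{key}
\langle(1,\theta,\omega c),\nabla v-\mathbf n_c\rangle=-h+\frac\omega2(v_t+c)^2\leq\frac\omega2(v_t+c)^2\quad\text{in }\{u>0\}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{psi}, $h=0$ on $\C$. We use the coordinates $Y$ of Lemma~\ref{shape}, and write $y=(c_0-Y_1)_+/(1+2c_0)$.

\emph{Step 1: a bound for $v_s$.} Let $\mathbf B$ be the derivative of $\xi\mapsto|\xi|^{p-2}\xi$ at $\nabla u$. In $\OO$, both $u_s$ and $u_x$ solve $\dv(\mathbf B\nabla\,\cdot)=0$. So $u_s/u_x$ solves $\dv(u_x^2\mathbf B\nabla\,\cdot)=0$. This ratio is $0$-homogeneous, vanishes on $\C$, and has modulus at most $(1+o(1))\e$ on the upper contact set. By the strong maximum principle,
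\[
\zeta:=\frac{|u_s|}{\e u_x}\leq1+o(1).
\]
The function $\zeta$ is a subsolution of the same equation in $\OO\cup\C$, since it is nonnegative and vanishes on $\C$.

Compare $\zeta$ with the solution of that equation in the box
\[
\{-1-c_0+\tau<Y_1<c_0+\tau,\ |Y_2|,|Y_3|<1/\tau\}
\]
whose boundary values are $0$ on the face $Y_1=c_0+\tau$ and $\sup\zeta$ elsewhere. The coefficients converge uniformly to a function of $Y_1$ that is constant on $[-1-c_0,c_0]$. Let $\e\to0$ and then $\tau\to0$, using De Giorgi's estimates up to the flat face. We find $\zeta\leq y+o(1)$ on bounded subsets of $\{u>0\}$.

By Lemma~\ref{shape}, $v_x=(1-2y)_+^{1/(2c_0)}+o(1)\leq e^{-y/c_0}+o(1)$ on these sets. Therefore
\begin{equation}\label{almost}
h\geq1-e^{-y/c_0}\Big(1+\frac{\kappa'y}{c_0}\Big)-o(1)\geq c_1y-o(1),
\end{equation}
where $c_1>0$ because $\kappa'<1$. It remains to consider points with $Y_1$ close to $c_0$.

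\emph{Step 2: near the free boundary.} We adapt the directional monotonicity argument for obstacle problems, see \cite[Chapter 4]{PSU}. In $\OO\cap\{u>0\}$,
\[
b_{ij}v_{ij}=\beta\frac{|\nabla v|^2}v,\qquad b_{ij}=\delta_{ij}+(p-2)\frac{v_iv_j}{|\nabla v|^2}.
\]
Differentiating gives $\mathcal Lv_k=-\beta|\nabla v|^2v_k/v^2$ for each $k$, where $\mathcal L=b_{ij}\partial_{ij}+\langle\mathbf d,\nabla\rangle$. Near $Y_1=c_0$, the drift $\mathbf d$ is bounded because $D^2v$ is. As $\theta v_s$ is bounded too, $|\mathcal Lh|\leq C$ there.

Let $W=v-\psi$. Near $Y_1=c_0$ we have $0\leq W\leq Cy^2+o(1)$ and $|\nabla W|\leq Cy+o(1)$. Since $\psi$ is concave,
\[
\mathcal LW\geq\beta|\nabla v|^2/v-C|\nabla W|\geq c_2>0
\]
in the part of $\OO$ close to $Y_1=c_0$. Choose $K$ so that $\mathcal L(h-KW)\leq-1$ there. By \eqref{almost} we can then choose $r>0$, independent of $\e$, so that $h-KW\geq-o(1)$ where $|Y_1-c_0|\leq2r$.

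Let $Q\in\OO$ lie on the $Y_1$-axis with $|Q_1-c_0|\leq r$. For a small fixed $c_3>0$, the function $h-KW+c_3|Y-Q|^2$ is a supersolution of $\mathcal L$ in $\OO\cap B_r(Q)$. It is nonnegative on $\partial\OO$, where $h=W=0$. It is nonnegative on $\partial B_r(Q)$ once $\e$ is small. By the maximum principle, $h(Q)\geq KW(Q)\geq0$.

The identity in \eqref{key} is a direct computation.
\end{proof}

\subsection{The flux}
In $\{u>0\}$ we have $-\Delta_pu=\alpha^{p-1}g$, where
\[
g:=\chi_{\C}\,\psi^{-\beta}\big(\beta|\nabla\psi|^p/\psi-\Delta_p\psi\big)\geq0 .
\]
We transport this defect along the locally Lipschitz vector field
\[
Z=\big(1,\ \kappa s/x,\ \omega c(x,t)\big),\qquad x>0 .
\]

\begin{lemma}\label{transport}
If $\omega$ and then $\e$ are small, there are $\vartheta<1$ and a function $\mu\geq0$, homogeneous of degree $-\beta$ and vanishing outside $\C$, such that
\[
\dv(\mu Z)=g\quad\text{in }\R^3\setminus\{0\},\qquad\omega\,v^\beta\mu\leq\vartheta\quad\text{on }\C .
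\]
\end{lemma}
\begin{proof}
Parametrize the integral curves of $Z$ by $x\in(0,\infty)$. Along them $s/x^\kappa$ is constant. In addition, $t/x$ is constant inside $\mathcal W$, and $|t|-\omega\e x$ is constant outside. So $\mathcal W$ and its complement are invariant. We have $\dv Z=m/x$, with $m=1+\kappa$ in $\mathcal W$ and $m=\kappa$ outside. If $X(\cdot)$ is the curve through $X$, put
\[
\mu(X)=x^{-m}\int_0^xg(X(\tau))\,\tau^m\,d\tau .
\]
Then $\dv(\mu Z)=g$ in $\{x>0\}$, and $\mu$ has the stated homogeneity.

We claim that a curve which enters $\C$ stays there. On $\C$ we have $x\geq\psi\geq(c_0-o(1))\e|s|$. Hence $|\kappa s/x|\leq\kappa'/(c_0\e)$ near $\C$. There $W=v-\psi$ is nonnegative and $C^{1,1}$, so $|\nabla W|^2\leq CW$ locally. Thus \eqref{key} gives
\[
\langle Z,\nabla W\rangle\leq\frac\omega2W_t^2\leq CW,
\]
and the claim follows from Gronwall's lemma. Therefore $\mu=0$ outside $\C$. As $\C$ is a closed subcone of $\{x>0\}$, the equation holds in $\R^3\setminus\{0\}$.

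In $\mathcal W$ we have $\psi=(1+o(1))x$, so \eqref{psi} gives $g\leq(1+o(1))(\beta+1/\omega)x^{-\beta-1}$. On $\C\setminus\mathcal W$ we have $x\leq(1+2/c_0)\psi$, so $g\leq C'x^{-\beta-1}$ with $C'$ independent of $\omega$. Since $v=\psi\leq x$ on $\C$, we obtain
\[
\omega v^\beta\mu\leq\max\Big\{(1+o(1))\frac{1+\omega\beta}{1+\kappa-\beta},\ \frac{C'\omega}{\kappa-\beta}\Big\}.
\]
Because $\kappa>\beta$, this is less than a fixed $\vartheta<1$ once $\omega$ and $\e$ are small.
\end{proof}

This last step is where $\beta<1$ is needed. Write $\mathbf j(\xi)=|\xi|^{p-2}\xi$, and define
\[
\sigma=\mathbf j(\nabla u)+\alpha^{p-1}\mu Z\quad\text{in }\{u\geq0\}.
\]
In $\{u<0\}$ define $\sigma$ by the mirror construction. Then $\dv\sigma=0$ away from the origin. Since $|\sigma|\leq C|X|^{-\beta}$, this holds in all of $\R^3$.

With $\lambda(z)=\alpha|z|^{1-1/\alpha}$ we have, in $\{u>0\}$,
\begin{equation}\label{factor}
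\nabla u=\lambda(u)\nabla v,\qquad\sigma=\lambda(u)^{p-1}\mathbf S,\qquad\mathbf S:=\mathbf j(\nabla v)+v^\beta\mu Z .
\end{equation}
On $\C$ we have $\langle Z,\nabla v\rangle=1+o(1)$. Hence $(u,\sigma)$ satisfies \eqref{coerc}, with $\Lambda_1$ depending on $\e$.

\begin{lemma}\label{mono}
Let $(\xi,\mathbf S)$ and $(\xi',\mathbf S')$ be the values of $(\nabla v,\mathbf S)$ at any two points of $\{u>0\}$. If $\e$ is small, then
\begin{equation}\label{monotone}
\langle\mathbf S-\mathbf S',\xi-\xi'\rangle\geq(1-\sqrt\vartheta)\,D,\qquad D:=\langle\mathbf j(\xi)-\mathbf j(\xi'),\xi-\xi'\rangle .
\end{equation}
\end{lemma}
\begin{proof}
If neither point is in $\C$, the left side equals $D$. Suppose that the first point is in $\C$, so that $\xi=\mathbf n_c$. Apply \eqref{key} at the second point, with $\theta$ and $c$ taken from the first. Together with Lemma~\ref{transport}, this gives
\[
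\langle v^\beta\mu Z,\xi'-\xi\rangle\leq\frac\vartheta2(\xi_3-\xi_3')^2 .
\]
The same bound holds with the two points exchanged. So the left side of \eqref{monotone} is at least $D-\vartheta(\xi_3-\xi_3')^2$.

It remains to see that $D\geq\sqrt\vartheta(\xi_3-\xi_3')^2$. We have $\xi=e_1+o(1)$, and the derivative of $\mathbf j$ at $e_1=(1,0,0)$ is $\operatorname{diag}(p-1,1,1)$. This gives the inequality when $\xi'$ lies in a small fixed neighborhood of $e_1$. Outside that neighborhood $D$ is bounded below, while $\xi_3-\xi_3'=o(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{negative}}]
Fix $\omega$ and $\e$ as above. If $n>3$, regard $u$ and $\sigma$ as independent of the extra variables, and give $\sigma$ zero components in those directions.

Let $\Gamma$ consist of all values of $(\nabla v,\mathbf S)$, together with the pairs $(\eta,\mathbf j(\eta))$ for $|\eta|\leq r_1$. If $r_1$ is small, then $\langle Z,\eta-\nabla v\rangle\leq0$ on $\C$. So \eqref{monotone} holds for any two elements of $\Gamma$. With $c_4=1-\sqrt\vartheta$, the set
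\[
\{(\xi,\mathbf S-c_4\mathbf j(\xi)):(\xi,\mathbf S)\in\Gamma\}
\]
is therefore bounded and monotone. By the Debrunner--Flor theorem \cite{DF} and Zorn's lemma, it is contained in a maximal monotone graph with bounded range and domain $\R^n$. By continuity of $\mathbf j$, this graph coincides with $(1-c_4)\mathbf j$ on $\{|\xi|<r_1\}$.

Let $T$ be the sum of $c_4\mathbf j$ and the selection of least norm of this graph. Then $T$ is Borel, satisfies \eqref{S1} and \eqref{S2} for some $\Lambda$, and
\begin{equation}\label{related}
\langle\mathbf S-T(\eta),\nabla v-\eta\rangle\geq0\quad\text{in }\{u>0\},\quad\text{for all }\eta\in\R^n .
\end{equation}
Set $\ba(z,\xi)=\lambda(z)^{p-1}T(\xi/\lambda(z))$ for $z>0$. Use the mirror construction for $z<0$, and put $\ba(0,\cdot)=\mathbf j$. Then $\ba\in\G(\Lambda)$. Let $\bb_j=\ba_{1/j}$ be the regular fields given by \eqref{moll}.

We claim that $(u,\sigma)$ is a limit pair for a subsequence of $(\bb_j)$. By \eqref{factor}, \eqref{related} and the continuity of $\lambda$,
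\[
\langle\sigma-\bb_j(u,\eta),\nabla u-\eta\rangle\geq-\e_j,\qquad\e_j\to0,
\]
uniformly for bounded $\eta$ and on compact subsets of $\{u\neq0\}$. Taking $\eta=r_j(u,\gamma)e$ gives $E_\gamma^j(u,\sigma)\geq-C\e_j$ on these sets. Since $E_\gamma^j(u,\sigma)\to E_\gamma(u,\sigma)$ in distributions and $\{u=0\}$ is a null set, the claim follows.

Lemma~\ref{approx} now provides uniformly bounded solutions of $\dv\bb_j(v_j,\nabla v_j)=f_j$ in $B_2$, with $|f_j|\leq1$ and $v_j\to u$ in $L^1(B_2)$. Integrating $f_j$ in the first variable, we write $f_j=\dv\F_j$ with $|\F_j|\leq2$.

Finally, $|\nabla u|\geq c|X|^{\alpha-1}$ and $(1-\alpha)q=3$, so $\nabla u\notin L^q(B_{1/3})$. By lower semicontinuity, $\|\nabla v_j\|_{L^q(B_{1/3})}\to\infty$. A dilation by the factor $3$ finishes the proof.
\end{proof}

\end{document}
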